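\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ew}{\mathsf{ew}}
\newcommand{\sew}{\mathsf{sew}}
\newcommand{\uw}{\mathsf{uw}}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\ehw}{\mathsf{ehw}}
\newcommand{\rdim}{\mathsf{rdim}}
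\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\TW}{\mathcal{TW}}
\newcommand{\GHW}{\mathcal{GHW}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Weisfeiler--Leman Dimension of Conjunctive Queries\\ for All Arities and All Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"obel, Goldberg and Roth (PODS 2024) proved that the Weisfeiler--Leman (WL) dimension of counting answers to a conjunctive query $Q$ is its semantic extension width $\sew(Q)$, provided that $Q$ is connected, has a free variable, and is evaluated on graphs. We remove all three restrictions, and we determine what the WL-algorithm still knows about the count in dimensions below $\sew(Q)$.

For every $k$ and every integer combination $f$ of answer counts, over any relational signature, we give a formula for the greatest common divisor of the differences $f(G)-f(G')$ over all $k$-WL-equivalent structures $G$ and $G'$. This yields the WL-dimension of $f$ modulo every integer. For a connected query with a free variable and $k<\sew(Q)$, every two large, polynomially close counts that satisfy the resulting congruence occur on $k$-WL-equivalent structures. A second width measure tells exactly when closeness is not needed.

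The method also characterises the queries whose answer counts are preserved by quantum isomorphism, by counting logic with given numbers of variables and quantifier rank, and by relational colour refinement. In the hierarchy based on generalised hypertree width it gives the dimension exactly for acyclic queries, and within a factor of three in general. Finally, we show that the criterion behind these results fails for arbitrary homomorphism indistinguishability relations.
\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler--Leman (WL) algorithm colours the $k$-tuples of vertices of a graph by repeated local refinement. We write $G\cong_k G'$ if it fails to tell $G$ and $G'$ apart. This relation has two well-known descriptions that do not mention the algorithm.
\begin{itemize}
\item[(I)] $G$ and $G'$ satisfy the same sentences of counting logic with $k+1$ variables~\cite{CFI}.
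\item[(II)] Every graph of treewidth at most $k$ has as many homomorphisms to $G$ as to $G'$~\cite{Dvorak,DGR}.
\end{itemize}
Both make sense, and remain equivalent, for relational structures~\cite{DJR} (see also~\cite{BD}). We take (II) as the definition, for all $k\geq 0$. The \emph{WL-dimension} of a function $f$ on structures is the least $k$ such that $G\cong_k G'$ implies $f(G)=f(G')$.

Neuen~\cite{Neuen}, building on Roberson~\cite{Roberson}, showed that the WL-dimension of counting homomorphisms from a graph is its treewidth. Lanzinger and Barcel\'o~\cite{LB} treated labelled graphs. The strongest result that we know for queries with existential quantifiers is due to G\"obel, Goldberg and Roth~\cite{GGR}: for a connected conjunctive query on graphs with at least one free variable, the WL-dimension of counting answers is the semantic extension width. They extend this to linear combinations of such queries. They also announce, without proofs, versions for disconnected queries, Boolean queries and knowledge graphs, and they leave higher arities open.

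A lower bound of this kind provides one pair of equivalent graphs with different counts. It does not say how much of the count is lost. For instance, the number of $4$-tuples of vertices with a common neighbour has WL-dimension $4$. Its parity is that of the number of non-isolated vertices, which has WL-dimension $1$. We therefore ask: {\it What does the $k$-dimensional WL-algorithm know about the number of answers to a conjunctive query?}

\subsection{Conjunctive Queries and Normal Forms}

Unless stated otherwise, our results hold in each of two settings: simple graphs, and finite structures over an arbitrary finite relational signature. The word \emph{structure} refers to the chosen setting. Graph-theoretic notions refer to the Gaifman graph, in which distinct elements are adjacent if they occur in a common tuple.

A \emph{conjunctive query} is a pair $Q=(H,X)$ of a structure $H$ and a set $X\subseteq V(H)$ of \emph{free} variables. The other elements of $H$ are \emph{quantified}. An \emph{answer} to $Q$ in $G$ is a map $X\to V(G)$ that extends to a homomorphism $H\to G$. We write $\ans_Q(G)$ for the number of answers and $\inj_Q(G)$ for the number of injective answers. Each query has a unique \emph{minimal} form $\core(Q)$ with the same numbers of answers (Section~\ref{sec:cq}). We write $\Aut(Q)$ for the group of permutations of $X$ that extend to automorphisms of $H$, and $\aut(Q)$ for its order.

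A \emph{quantified component} of $Q$ is a component $C$ of the graph obtained from the Gaifman graph of $H$ by deleting $X$. Its set of neighbours in $X$ is $N(C)$. Following~\cite{GGR}, let $\Gamma(Q)$ be the Gaifman graph of $H$ with every $N(C)$ turned into a clique. The \emph{extension width} is $\ew(Q)=\tw(\Gamma(Q))$ and the \emph{semantic extension width} is $\sew(Q)=\ew(\core(Q))$.

A \emph{query count} is a finite integer combination of functions $\ans_Q$. By inclusion--exclusion, the number of answers to any Boolean combination of conjunctive queries and equalities between free variables is a query count (cf.~\cite{CM,DRW}). Inclusion--exclusion also lets us trade $\ans_Q$ for $\inj_Q$, at the cost of terms with fewer free variables. Hence, for every $k$, a query count $f$ can be brought effectively into a \emph{$k$-normal form}
\begin{equation}\label{eq:knormal}
f=\sum_{\ew(Q)\leq k}c_Q\cdot\ans_Q+\sum_{\ew(Q)>k}c_Q\cdot\inj_Q ,
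\end{equation}
where the $c_Q$ are integers and $Q$ ranges over finitely many pairwise non-isomorphic minimal queries.

\subsection{Our Contributions}

Define
\[ d_k(f)=\gcd\{f(G)-f(G')\mid G\cong_k G'\}. \]
The greatest common divisor of $\emptyset$ and of $\{0\}$ is $0$, and congruence modulo $0$ is equality. Thus, for every $m\geq0$, the residue of $f$ modulo $m$ is preserved by $\cong_k$ exactly when $m$ divides $d_k(f)$. Our main result computes this number.

\begin{theorem}\label{thm:main}
Let $k\geq 0$ and let $f$ be a query count with $k$-normal form~\eqref{eq:knormal}. Then
\[ d_k(f)=\gcd\{c_Q\cdot\aut(Q)\mid \ew(Q)>k\}. \]
Consequently, for every $m\geq0$, the WL-dimension of $f$ modulo $m$ is the least $k$ such that $f$ is congruent modulo $m$ to an integer combination of functions $\ans_Q$ with $\ew(Q)\leq k$.
\end{theorem}

The first sentence of the next corollary contains the main theorem of~\cite{GGR}.

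\begin{corollary}\label{cor:single}
For every conjunctive query $Q$, the WL-dimension of $\ans_Q$ is $\sew(Q)$. The same holds for $\ans_Q$ modulo any $m$ that does not divide $\aut(\core(Q))$.
\end{corollary}

A disconnected query has to be minimised as a whole. For example, a fully quantified Petersen graph is redundant next to a triangle of free variables.

To illustrate Theorem~\ref{thm:main}, let $S_t$ be the query on graphs that asks for $t$ vertices with a common neighbour. It is minimal, $\ew(S_t)=t$ and $\aut(S_t)=t!$. We have $\ans_{S_4}=\inj_{S_4}+6\,\inj_{S_3}+7\,\inj_{S_2}+\inj_{S_1}$, and each $\inj_{S_j}$ is an integer combination of $\ans_{S_1},\dots,\ans_{S_j}$. So $d_k(\ans_{S_4})$ equals $1,2,12,24,0$ for $k=0,1,2,3,4$.

\paragraph*{The pairs of counts that occur.}
Below the semantic extension width, the residue given by Theorem~\ref{thm:main} is the only exact information about large counts. At best, the algorithm also knows the count up to a polynomial. To say when it does, let $Q=(H,X)$. Call $x\in X$ \emph{primitive} if, whenever an endomorphism of $H$ sends some $x'\in X$ to $x$, there is an endomorphism that sends $x$ to $x'$. The \emph{unary width} $\uw(Q)$ is the maximum of $\sew(H,\{x\})$ over all primitive $x$. For example, $\uw(S_t)=1$. Let
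\[ \calP_k(Q)=\{(\ans_Q(G),\ans_Q(G'))\mid G\cong_k G'\}. \]

\begin{theorem}\label{thm:pairs}
Let $Q=(H,X)$ be connected, with $X\neq\emptyset$, and let $k<\sew(Q)$. Let $d=d_k(\ans_Q)$ and let $e$ be the greatest common divisor of all values of $\ans_Q$. There are $N$ and $\varepsilon>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $a$ and $b$ are multiples of $e$ with $N\leq a\leq b\leq a^{1+\varepsilon}$, then $(a,b)\in\calP_k(Q)$ if and only if $a\equiv b\pmod d$.
\item[(b)] If $k<\uw(Q)$, then (a) holds without the restriction $b\leq a^{1+\varepsilon}$.
\item[(c)] If $k\geq\uw(Q)$, then $b\leq(|X|\,a)^{|X|}$ for all $(a,b)\in\calP_k(Q)$.
\end{itemize}
\end{theorem}

In particular, for such a query and all large $t$, the property of having at least $t$ answers already has WL-dimension $\sew(Q)$.

\paragraph*{Other equivalence relations.}
For a class $\calF$ of structures, write $G\equiv_\calF G'$ if every $F\in\calF$ has as many homomorphisms to $G$ as to $G'$. A function is \emph{$\calF$-invariant} if $\equiv_\calF$ preserves its value. The class $\calF$ is \emph{componental} if a structure lies in $\calF$ exactly when all its components do. The \emph{$\ell$-copy} $F_\ell(Q)$ of~\cite{GGR} consists of $\ell$ copies of $H$ glued along $X$.

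In Section~\ref{sec:closed} we define \emph{$q$-closed} classes, for primes $q$. Every componental class of graphs that is closed under Roberson's weak oddomorphisms is $2$-closed. Examples are the planar graphs and the graphs of degree, pathwidth or treedepth at most $k$; see~\cite{Roberson,NS}.

\begin{theorem}\label{thm:classes}
Let $\calF$ be $q$-closed for some prime $q$. Let $f=\sum_i a_i\cdot\ans_{Q_i}$, where the $a_i$ are non-zero integers and the $Q_i$ are pairwise non-isomorphic minimal queries. Then $f$ is $\calF$-invariant if and only if $F_\ell(Q_i)\in\calF$ for all $i$ and $\ell$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $Q=(H,X)$ be a minimal query.
\begin{itemize}
\item[(a)] Let $k,r\geq1$. Equivalence in counting logic with $k$ variables and quantifier rank $r$ preserves $\ans_Q$ if and only if $H$ has a $k$-pebble forest cover of depth at most $r$ in which no quantified variable is an ancestor of a free variable.
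\item[(b)] On graphs, quantum isomorphism preserves $\ans_Q$ if and only if $\Gamma(Q)$ is planar and $|N(C)|\leq2$ for every quantified component $C$.
\end{itemize}
\end{corollary}

One would like to drop the hypothesis on $\calF$. The natural conjecture is that, for minimal $Q$, the function $\ans_Q$ is $\calF$-invariant exactly when the homomorphism counts from all $F_\ell(Q)$ are. This is false.

\begin{theorem}\label{thm:counter}
Over a signature with three binary relations, there are a connected minimal query $Q$ with one free variable, and a class $\calF$ closed under substructures and disjoint unions, such that $\ans_Q$ is $\calF$-invariant but the number of homomorphisms from $F_1(Q)$ is not.
\end{theorem}

\paragraph*{Relational colour refinement.}
It was suggested in~\cite{GGR} that generalised hypertree width may be the right replacement for treewidth in higher arities. The corresponding algorithms are now available. Scheidt and Schweikardt~\cite{SS} introduced relational colour refinement, and Aivasiliotis et al.~\cite{ACGLRS} introduced its $k$-dimensional version $k$-RCR. Let $\rdim(Q)$ be the least $k\geq1$ such that structures not distinguished by $k$-RCR have equally many answers to $Q$. Let $\ehw(Q)$ be the least $k\geq1$ such that $\Gamma(Q)$ has a tree decomposition in which each bag is covered by at most $k$ tuples of $H$. This measure is closely related to the $\#$-hypertree width of Greco and Scarcello~\cite{GS}.

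\begin{theorem}\label{thm:rcr}
Let $Q=(H,X)$ be a minimal query over a relational signature, in which every variable occurs in a tuple.
\begin{itemize}
\item[(a)] $\rdim(Q)\leq\ehw(Q)\leq3\,\rdim(Q)-1$.
\item[(b)] $\rdim(Q)=1$ if and only if $Q$ is free-connex acyclic.
\item[(c)] If $H$ is acyclic and $Q$ has quantified star size $s$, then $\rdim(Q)=\ehw(Q)=\max\{1,s\}$.
\end{itemize}
\end{theorem}

Riveros, Scheidt and Schweikardt~\cite{RSS} use colour refinement to count answers to free-connex acyclic queries. Part (b) shows that relational colour refinement determines the count for no other minimal query.

\subsection{Discussion and Outlook}

We take from~\cite{GGR} the $\ell$-copies, the interpolation argument for the upper bound, and the plan of building Cai--F\"urer--Immerman (CFI) graphs over an $\ell$-copy and then cloning colour classes. Cloning was used earlier in~\cite{CM,DRW}. Our CFI structures are a relational form of the graphs in~\cite{CFI,Furer,Roberson}, which were studied over general abelian groups in~\cite{LPS}. Moving the twist along a robber's escape route is a standard idea~\cite{ABD,DR,Neuen}.

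The new step is Lemma~\ref{lem:difference}. It replaces the parity analysis of~\cite{GGR} by an inclusion--exclusion over the copies of the quantified components. This works for every query, and it shows that the colourful counts in the two CFI structures over $\Z_q$ differ by exactly a power of $q$. Comparing $q=2$ with $q=3$ then gives the formula for $d_k(f)$.

Two questions are not settled here. For cyclic queries, Theorem~\ref{thm:rcr} determines $\rdim$ only within a factor of three, and we do not know the best constant. Also, the class in Theorem~\ref{thm:counter} is not closed under contractions, so we do not know whether the conjecture preceding that theorem holds for all minor-closed classes of graphs.

\subsection{Organisation of the Paper}

Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two divisibility relations behind Theorem~\ref{thm:main}, for general classes $\calF$. Section~\ref{sec:main} derives all the results stated above.

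\section{Preliminaries}\label{sec:prelims}

We write $[\ell]=\{1,\dots,\ell\}$. Structures are finite and may be empty, and relation symbols have positive arity. A simple graph is a structure with one symmetric, irreflexive binary relation. Connected structures are non-empty. For $B\subseteq V(K)$, we write $K[B]$ for the induced substructure and $K-B$ for the Gaifman graph of $K$ with $B$ deleted. The number of homomorphisms from $F$ to $G$ is $\hom(F,G)$.

A \emph{$K$-coloured} structure is a structure $G$ with a homomorphism $c\colon G\to K$. A \emph{lift} to $G$ of a homomorphism $\tau\colon F\to K$ is a homomorphism $h\colon F\to G$ with $c\circ h=\tau$. A \emph{section} is a lift of the identity of $K$.

\subsection{Conjunctive Queries}\label{sec:cq}

We write $\Ans(Q,G)$ for the set of answers to $Q$ in $G$. A \emph{morphism} from $Q'=(H',X')$ to $Q=(H,X)$ is a homomorphism $H'\to H$ that maps $X'$ bijectively onto $X$. If there is one, we write $Q'\preceq Q$. Composing with it shows that $\ans_Q\leq\ans_{Q'}$. A query is \emph{minimal} if every morphism from it to itself is an automorphism. If $Q$ and $Q'$ are minimal and $Q\preceq Q'\preceq Q$, then they are isomorphic. So $\preceq$ is a partial order on isomorphism types of minimal queries.

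Among the queries $Q'$ with $Q\preceq Q'\preceq Q$, one with the fewest variables is minimal, since a bijective endomorphism of a finite structure is an automorphism. This query is $\core(Q)$. It satisfies $\ans_{\core(Q)}=\ans_Q$. Every morphism $Q\to\core(Q)$ is surjective, so the core of a connected query is connected. Our minimal queries are the counting minimal queries of~\cite{GGR}; see~\cite{CM,DRW}.

For a partition $\rho$ of $X$, let $Q/\rho$ be obtained by identifying the variables in each block. Its answers correspond to the answers to $Q$ that are constant on blocks. In the setting of graphs, a quotient with a loop has no answers and is discarded. M\"obius inversion over the partitions of $X$ gives the first part of the next observation. The second holds because $\Aut(Q)$ acts freely on injective answers.

\begin{observation}\label{obs:inj}
The function $\inj_Q-\ans_Q$ is an integer combination of functions $\ans_P$, where $P$ is minimal and has fewer free variables than $Q$. Every value of $\inj_Q$ is divisible by $\aut(Q)$.
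\end{observation}

\subsection{Treewidth and Hypertree Width}

A \emph{tree decomposition} of a graph is a tree $T$ with a bag $B_t$ of vertices at each node, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. Every clique lies in a bag. The treewidth is the least $k\geq0$ for which there is a decomposition with bags of size at most $k+1$.

A \emph{guard} of a structure $H$ is a singleton or the set of entries of a tuple. (Singletons matter only for elements that occur in no tuple.) A set is \emph{$k$-guarded} if it is contained in a union of at most $k$ guards. The \emph{generalised hypertree width} $\ghw(H)$ is the least $k\geq1$ for which $H$ has a tree decomposition with $k$-guarded bags, and $H$ is \emph{acyclic} if $\ghw(H)=1$. Likewise, $\ehw(H,X)$ is the least $k\geq1$ for which $\Gamma(H,X)$ has a tree decomposition whose bags are $k$-guarded in $H$.

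A \emph{$k$-pebble forest cover} of a graph consists of a rooted forest on its vertex set, with ancestor order $\leq$, and a map $p$ from the vertices to $[k]$. Adjacent vertices must be comparable, and if $u<v$ are adjacent then $p(z)\neq p(u)$ whenever $u<z\leq v$. The \emph{depth} is the largest size of a chain.

We write $\TW_k$ and $\GHW_k$ for the classes of structures of treewidth and of generalised hypertree width at most $k$. We write $\calT^k_r$ for the class of structures with a $k$-pebble forest cover of depth at most $r$. All three are componental.

\subsection{The $\ell$-copy $F_\ell(Q)$}

Let $Q=(H,X)$, let $Y=V(H)\setminus X$ and let $\ell\geq1$. For $j\in[\ell]$, let $\iota_j$ fix $X$ and send $y\in Y$ to $(y,j)$. The structure $F_\ell(Q)$ has universe $X\cup(Y\times[\ell])$, and each of its relations is the union of the images of the corresponding relation of $H$ under $\iota_1,\dots,\iota_\ell$. Forgetting the index $j$ is a homomorphism $\gamma\colon F_\ell(Q)\to H$. The first identity below is proved for graphs in~\cite{GGR}, and we follow that argument.

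\begin{lemma}\label{lem:width}
$\ew(Q)=\max_\ell\tw(F_\ell(Q))$ and $\ehw(Q)=\max_\ell\ghw(F_\ell(Q))$.
\end{lemma}
\begin{proof}
Fix $k$. For the first identity call a set \emph{small} if it has at most $k+1$ elements, and for the second if it is $k$-guarded. Subsets and homomorphic images of small sets are small. The size of a small set is at most some $s$ that depends only on $k$ and the signature.

Let $(T,B)$ be a decomposition of $\Gamma(Q)$ with small bags. For each quantified component $C$ choose a node $t_C$ whose bag contains the clique $N(C)$. Take a central copy of $T$ with bags $B_t\cap X$. For each $C$ and $j\in[\ell]$, take a copy of $T$ with bags $\iota_j(B_t\cap(C\cup N(C)))$, and join its node $t_C$ to the central node $t_C$. This is a decomposition of $F_\ell(Q)$ with small bags.

Conversely, let $\ell>s$ and let $(T,B)$ be a decomposition of $F_\ell(Q)$ with small bags. Distinct $u,v\in N(C)$ are joined by $\ell$ internally disjoint paths, one through each copy of $C$. If no bag contained both, then for some edge $tt'$ of $T$ the set $B_t\cap B_{t'}$ would avoid $u$ and $v$ and meet all these paths. This is impossible, as $\ell>s$. Hence the small sets $\gamma(B_t\cap\iota_1(V(H)))$ form a decomposition of $\Gamma(Q)$.
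\end{proof}

\subsection{Invariance and Normal Forms}

Let $\calF$ be a class of structures and put $d_\calF(f)=\gcd\{f(G)-f(G')\mid G\equiv_\calF G'\}$. Call a minimal query $Q$ \emph{narrow} if $F_\ell(Q)\in\calF$ for all $\ell$, and \emph{wide} otherwise. An \emph{$\calF$-normal form} of a query count $f$ is a finite expression
\[ f=\sum_{Q\text{ narrow}}c_Q\cdot\ans_Q+\sum_{Q\text{ wide}}c_Q\cdot\inj_Q \]
with integer coefficients and pairwise non-isomorphic minimal queries. Its \emph{content} is
\[ g=\gcd\{c_Q\cdot\aut(Q)\mid Q\text{ wide}\}. \]
By Lemma~\ref{lem:width}, the $\TW_k$-normal forms are the $k$-normal forms of the introduction.

\begin{observation}\label{obs:normal}
Let $f=\sum_Qa_Q\cdot\ans_Q$, with non-zero integers $a_Q$ and pairwise non-isomorphic minimal queries. Then $f$ has an $\calF$-normal form. If $Q$ has the most free variables among the wide queries in the sum, then there is one with $c_Q=a_Q$.
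\end{observation}
\begin{proof}
Replace $\ans_P$ by $\inj_P$ for all wide $P$, in decreasing order of the number of free variables. By Observation~\ref{obs:inj}, each replacement only changes the coefficients of queries with fewer free variables than $P$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

In this section we show that a query count is always preserved modulo the content.

\begin{theorem}\label{thm:upper}
Let $\calF$ be any class. If $f$ has an $\calF$-normal form with content $g$, then $g$ divides $d_\calF(f)$.
\end{theorem}

We need the interpolation lemma of~\cite{GGR}, whose proof does not depend on the signature.

\begin{lemma}\label{lem:interpolate}
If $\hom(F_\ell(Q),G)=\hom(F_\ell(Q),G')$ for all $\ell\geq1$, then $\ans_Q(G)=\ans_Q(G')$.
\end{lemma}
\begin{proof}
For an answer $a$, let $n(a)\geq1$ be the number of homomorphisms extending it. Then $\hom(F_\ell(Q),G)=\sum_{a\in\Ans(Q,G)}n(a)^\ell$. Choose a polynomial $\sum_{\ell\geq1}p_\ell z^\ell$ without constant term that takes the value $1$ at all numbers $n(a)$ arising in $G$ or $G'$. Then $\ans_Q=\sum_\ell p_\ell\hom(F_\ell(Q),\cdot)$ on both structures.
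\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G\equiv_\calF G'$. The narrow terms agree on $G$ and $G'$ by Lemma~\ref{lem:interpolate}. All values of the wide terms are multiples of $g$ by Observation~\ref{obs:inj}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we prove a converse of Theorem~\ref{thm:upper} for $q$-closed classes (Definition~\ref{def:closed}).

\begin{theorem}\label{thm:lower}
Let $q$ be a prime and let $\calF$ be $q$-closed. If $f$ has an $\calF$-normal form with content $g$, then $d_\calF(f)$ divides $q^tg$ for some $t\geq0$.
\end{theorem}

\subsection{CFI Structures}

Fix a prime $q$ and a connected structure $K$. For $v\in V(K)$, let $N(v)$ be its set of neighbours and let $\delta_v\colon V(K)\to\Z_q$ be its indicator function.

\begin{definition}
Let $b\colon V(K)\to\Z_q$. The elements of $\chi(K,b)$ are the pairs $(v,s)$ with $v\in V(K)$, $s\colon N(v)\to\Z_q$ and $\sum_us(u)=b(v)$. A tuple $((v_1,s_1),\dots,(v_r,s_r))$ belongs to a relation if $(v_1,\dots,v_r)$ belongs to that relation in $K$ and, for all $i$ and $j$,
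\[ s_i=s_j\ \text{ if }v_i=v_j,\qquad\qquad s_i(v_j)+s_j(v_i)=0\ \text{ if }v_i\neq v_j. \]
We colour $\chi(K,b)$ by the projection $\pi(v,s)=v$.
\end{definition}

If $K$ is a simple graph, so is $\chi(K,b)$. A \emph{flow} assigns a value $\varphi(u,v)=-\varphi(v,u)$ in $\Z_q$ to each ordered pair of adjacent elements. Put $\partial\varphi(v)=\sum_u\varphi(v,u)$. The map $(v,s)\mapsto(v,s+\varphi(v,\cdot))$ is a colour-preserving isomorphism from $\chi(K,b)$ to $\chi(K,b+\partial\varphi)$. The unit flow along a path from $u$ to $u'$ has $\partial\varphi=\delta_u-\delta_{u'}$. So, up to colour-preserving isomorphism, $\chi(K,\delta_w)$ does not depend on $w\in V(K)$. We fix $w$ and write
\[ \chi^0=\chi^0_q(K)=\chi(K,0),\qquad\chi^1=\chi^1_q(K)=\chi(K,\delta_w). \]

\begin{lemma}\label{lem:cfi}
\begin{itemize}
\item[(a)] For each $u\in V(K)$, deleting the elements of colour $u$ from $\chi^0$ and $\chi^1$ leaves isomorphic coloured structures.
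\item[(b)] The lifts to $\chi^0$ of a homomorphism $\tau\colon F\to K$ form a vector space over $\Z_q$. If $\tau$ has a lift to $\chi^1$, then it has equally many lifts to $\chi^0$ and $\chi^1$.
\item[(c)] $\chi^1$ has no section.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), note that $\chi(K,0)$ and $\chi(K,\delta_u)$ coincide outside colour $u$. For (b), the lifts $z\mapsto(\tau(z),s_z)$ to $\chi(K,b)$ are the solutions of a linear system in the values $s_z(u)$, and only its right-hand side depends on $b$. For (c), a section $v\mapsto(v,s_v)$ would give a flow $\varphi(v,u)=s_v(u)$ with $\partial\varphi=\delta_w$. But $\sum_v\partial\varphi(v)=0$ for every flow.
\end{proof}

\subsection{Closed Classes}\label{sec:closed}

\begin{definition}\label{def:closed}
A connected structure $K$ is \emph{$q$-hidden from $\calF$} if every homomorphism from a member of $\calF$ to $K$ has a lift to $\chi^1_q(K)$. A class $\calF$ is \emph{$q$-closed} if it is componental and every connected structure outside $\calF$ is $q$-hidden from $\calF$.
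\end{definition}

By Lemma~\ref{lem:cfi}(b), $K$ is $q$-hidden from $\calF$ if and only if $\chi^0_q(K)\equiv_\calF\chi^1_q(K)$. Roberson~\cite[Theorem~3.13]{Roberson} showed that a graph $F$ and a connected graph $K$ satisfy $\hom(F,\chi_2^0(K))\neq\hom(F,\chi_2^1(K))$ if and only if there is a weak oddomorphism from $F$ to $K$. Hence componental graph classes that are closed under weak oddomorphisms are $2$-closed. For treewidth we need all signatures and two different primes, so we give a direct argument.

Let $\calS$ be a family of subsets of $V(K)$ that is closed under subsets. A \emph{haven} on $\calS$ assigns to each $B\in\calS$ a component $\eta(B)$ of $K-B$, such that $\eta(B')\subseteq\eta(B)$ whenever $B\subseteq B'$.

\begin{lemma}\label{lem:haven}
Suppose that $K$ has a haven on $\calS$. If a homomorphism $\tau\colon F\to K$ maps every bag of some tree decomposition of $F$ to a member of $\calS$, then $\tau$ has a lift to $\chi_q^1(K)$.
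\end{lemma}
\begin{proof}
Root the decomposition and choose $u_t\in\eta(\tau(B_t))$ for each node $t$. We define flows $\varphi_t$ with $\partial\varphi_t=\delta_w-\delta_{u_t}$. At the root, take any such flow. If $t'$ is a child of $t$, then both $u_t$ and $u_{t'}$ lie in $\eta(\tau(B_t\cap B_{t'}))$. Obtain $\varphi_{t'}$ from $\varphi_t$ by adding the unit flow along a path from $u_t$ to $u_{t'}$ in this component. Then $\varphi_{t'}(v,\cdot)=\varphi_t(v,\cdot)$ for all $v\in\tau(B_t\cap B_{t'})$.

Consequently $h(z)=(\tau(z),\varphi_t(\tau(z),\cdot))$ is the same for all $t$ with $z\in B_t$. It is an element of $\chi^1$ because $u_t\neq\tau(z)$. Each tuple of $F$ lies in one bag, so its image is described by a single flow and belongs to the required relation.
\end{proof}

\begin{lemma}\label{lem:closed}
For every prime $q$, the classes $\TW_k$ with $k\geq0$ and $\calT^k_r$ with $k,r\geq1$ are $q$-closed.
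\end{lemma}
\begin{proof}
A graph of treewidth greater than $k$ has a haven on its sets of at most $k+1$ vertices~\cite{ST}. So Lemma~\ref{lem:haven} gives the claim for $\TW_k$.

For $\calT^k_r$, consider the game with $k$ cops, initially off the graph, and a robber who chooses a starting vertex. In each round one cop is lifted and placed on an announced vertex, while the robber runs along a path that avoids the other cops. Adler, Fluck, Seppelt and Spitzer~\cite{AFSS} proved that the robber can avoid capture for $r$ rounds if and only if the graph has no $k$-pebble forest cover of depth at most $r$.

Let $K\notin\calT^k_r$ be connected, and fix such a strategy on its Gaifman graph. Let $\tau\colon F\to K$, and fix a $k$-pebble forest cover of $F$ of depth at most $r$. For $z\in V(F)$, go down the forest from the root to $z$, moving cop $p(y)$ to $\tau(y)$ at each element $y$. Let $u_z\neq\tau(z)$ be the robber's resulting position. Start with a fixed unit flow from $w$ to the starting vertex, and add the unit flows along the robber's paths. This gives a flow $\varphi_z$ with $\partial\varphi_z=\delta_w-\delta_{u_z}$. Put $h(z)=(\tau(z),\varphi_z(\tau(z),\cdot))$, which is an element of $\chi^1$.

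The entries of a tuple of $F$ form a chain. Let $z$ be the deepest and let $y$ be another one. Cop $p(y)$ stays on $\tau(y)$ in all rounds after $y$ up to and including $z$, so $\varphi_z(\tau(y),\cdot)=\varphi_y(\tau(y),\cdot)$. The image of the tuple is thus described by the single flow $\varphi_z$, and $h$ is a lift.
\end{proof}

\subsection{Cloning and Reduction to the Colourful Case}

Let $(G,c)$ be $H$-coloured, let $Z\subseteq V(H)$ and let $n\geq1$. The structure $G^{Z,n}$ has $n$ clones of each element with colour in $Z$, and one clone of every other element. A tuple of clones belongs to a relation if the tuple of originals does. A map into $G^{Z,n}$ is a homomorphism exactly when its projection to $G$ is one. Hence, for every query $P$,
\begin{equation}\label{eq:clone}
\ans_P(G^{Z,n})=\sum_{a\in\Ans(P,G)}n^{|(c\circ a)^{-1}(Z)|}.
\end{equation}

Call two $H$-coloured structures \emph{$\calF$-balanced} if every homomorphism from a member of $\calF$ to $H$ has equally many lifts to both. Apply~\eqref{eq:clone} to $P=(F,V(F))$ and group the terms by $c\circ a$. This gives the following.

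\begin{observation}\label{obs:balanced}
If $G_0$ and $G_1$ are $\calF$-balanced, then $G_0^{Z,n}\equiv_\calF G_1^{Z,n}$ for all $Z$ and $n$.
\end{observation}

For $Q=(H,X)$ and an $H$-coloured structure $G$, let $\cp_Q(G)$ be the number of maps $X\to V(G)$ that extend to a section.

\begin{lemma}\label{lem:colourful}
Let $Q=(H,X)$ be minimal, let $(G,c)$ be $H$-coloured, and let $P$ be a query with at most $|X|$ free variables. The sum
\[ \sum_{Z\subseteq X}(-1)^{|X\setminus Z|}\,\ans_P(G^{Z,2}) \]
is zero unless $P\preceq Q$. For $P=Q$ it equals $\aut(Q)\cdot\cp_Q(G)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:clone}, an answer $a\in\Ans(P,G)$ contributes $\prod_{x\in X}(2^{n_x}-1)$, where $n_x=|(c\circ a)^{-1}(x)|$. Since $P$ has at most $|X|$ free variables, this is $1$ if $c\circ a$ is a bijection onto $X$, and $0$ otherwise. In the former case, if a homomorphism $h$ extends $a$, then $c\circ h$ is a morphism $P\to Q$. This proves the first claim.

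If $P=Q$, then $\alpha=c\circ h$ is an automorphism. So $s=h\circ\alpha^{-1}$ is a section and $a=s|_X\circ\alpha|_X$. Conversely, for each section $s$ and each $\sigma\in\Aut(Q)$, the map $a=s|_X\circ\sigma$ is an answer with $c\circ a=\sigma$. It determines the pair $(s|_X,\sigma)$, and the second claim follows.
\end{proof}

\subsection{Proving the Lower Bound}

The following lemma is the central step.

\begin{lemma}\label{lem:difference}
Let $\calF$ be componental and let $Q=(H,X)$. Suppose that some component $K$ of some $F_\ell(Q)$ is $q$-hidden from $\calF$. Then there are $\calF$-balanced $H$-coloured structures $G_0$ and $G_1$ such that $\cp_Q(G_0)-\cp_Q(G_1)=\pm q^t$ for some $t\geq0$.
\end{lemma}
\begin{proof}
Suppose first that $H$ is connected. If $X\neq\emptyset$, then $K=F_\ell(Q)$. If $X=\emptyset$, then $K$ is a copy of $H$, so we may take $\ell=1$, and again $K=F_\ell(Q)$. Let $G_0=\chi_q^0(K)$ and $G_1=\chi_q^1(K)$, coloured by $\gamma\circ\pi$.

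Let $F\in\calF$ and $\tau\colon F\to H$. Partition the lifts $h$ of $\tau$ according to $\pi\circ h\colon F\to K$. Since $K$ is hidden, Lemma~\ref{lem:cfi}(b) shows that each part has the same size for $G_0$ and $G_1$. So the two structures are $\calF$-balanced.

Let $C_1,\dots,C_m$ be the quantified components, where $m=0$ is allowed. Fix $G\in\{G_0,G_1\}$. In the following, lifts are taken with respect to $\pi$. Let $A$ be the set of lifts to $G$ of the inclusion $K[X]\to K$. For $a\in A$, let $e_{ij}(a)$ be $1$ if $a$ extends to a lift of the inclusion $K[X\cup(C_i\times\{j\})]\to K$, and $0$ otherwise.

If $s\colon H\to G$ is a section of $\gamma\circ\pi$, then $\pi\circ s$ agrees on $X\cup C_i$ with a single $\iota_j$. This is because $C_i$ is connected and there are no edges between its copies. Conversely, extensions to different components can be chosen independently, because no tuple meets two of them. Therefore
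\[ \cp_Q(G)=\sum_{a\in A}\prod_{i=1}^m\Bigl(1-\prod_{j=1}^\ell(1-e_{ij}(a))\Bigr)
=\sum_{J}(-1)^{m+\sum_i|J_i|}\;n_J(G), \]
where $J=(J_1,\dots,J_m)$ ranges over the tuples of non-empty subsets of $[\ell]$ and
\[ n_J(G)=\sum_{a\in A}\prod_{i=1}^m\prod_{j\in J_i}e_{ij}(a). \]
Let $K_J=K[X\cup\bigcup_i(C_i\times J_i)]$. No tuple of $K$ meets two of the sets $C_i\times\{j\}$. So $n_J(G)$ is the number of maps on $X$ that extend to a lift of the inclusion $K_J\to K$.

If some $J_i\neq[\ell]$, then $K_J$ misses an element of $K$, and $n_J(G_0)=n_J(G_1)$ by Lemma~\ref{lem:cfi}(a). For the one remaining $J$ we have $K_J=K$. Then $n_J(G_1)=0$ by Lemma~\ref{lem:cfi}(c). By Lemma~\ref{lem:cfi}(b), $n_J(G_0)$ is the size of the image of a vector space over $\Z_q$ under a linear map, namely restriction to $X$. It is thus a power of $q$, as required.

If $H$ is disconnected, let $H'$ be the component $\gamma(K)$. Then $K$ is a component of the $\ell$-copy of $(H',X\cap V(H'))$, and we apply the construction to this query. Add the other components of $H$ to both structures, coloured by the identity. The colourful counts do not change. For $F\in\calF$, the number of lifts of $\tau\colon F\to H$ is a product over the components of $F$, which lie in $\calF$. A component mapped outside $H'$ has exactly one lift. So the structures remain $\calF$-balanced.
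\end{proof}

An \emph{$\calF$-test} is a linear functional $\Lambda(f)=\sum_i\pm(f(G_i)-f(G_i'))$, where the sum is finite and $G_i\equiv_\calF G'_i$ for all $i$. Note that $d_\calF(f)$ divides $\Lambda(f)$.

\begin{corollary}\label{cor:test}
Let $\calF$ be componental and let $Q=(H,X)$ be minimal. Suppose that a component of some $F_\ell(Q)$ is $q$-hidden from $\calF$. Then there is an $\calF$-test $\Lambda$ such that
\begin{itemize}
\item[(a)] $\Lambda(\inj_Q)=\Lambda(\ans_Q)=\pm q^t\aut(Q)$ for some $t\geq0$, and
\item[(b)] $\Lambda(\inj_P)=0$ for every $P\not\preceq Q$ with at most $|X|$ free variables.
\end{itemize}
In particular, $\ans_Q$ is not $\calF$-invariant.
\end{corollary}
\begin{proof}
With $G_0$ and $G_1$ from Lemma~\ref{lem:difference}, put
\[ \Lambda(f)=\sum_{Z\subseteq X}(-1)^{|X\setminus Z|}\bigl(f(G_0^{Z,2})-f(G_1^{Z,2})\bigr). \]
This is an $\calF$-test by Observation~\ref{obs:balanced}. By Lemma~\ref{lem:colourful}, $\Lambda(\ans_P)=0$ if $P$ has fewer than $|X|$ free variables. By Observation~\ref{obs:inj}, it follows that $\Lambda(\inj_P)=\Lambda(\ans_P)$ if $P$ has at most $|X|$ free variables. Both claims now follow from Lemmas~\ref{lem:colourful} and~\ref{lem:difference}.
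\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $I$ be the set of integers $n$ such that $d_\calF(f)$ divides $q^tn$ for some $t\geq0$. It is an ideal of $\Z$, so it suffices to show that $c_P\aut(P)\in I$ for every wide $P$. Let $W$ be the set of wide queries for which this fails, and suppose that $W\neq\emptyset$. Among the members of $W$ with the most free variables, choose one that is minimal with respect to $\preceq$, and call it $Q$.

Since $Q$ is wide and $\calF$ is componental, a component of some $F_\ell(Q)$ lies outside $\calF$. This component is $q$-hidden from $\calF$. Apply the test $\Lambda$ of Corollary~\ref{cor:test} to the normal form.
\begin{itemize}
\item Narrow terms contribute $0$, by Lemma~\ref{lem:interpolate}.
\item A wide $P\notin W$ contributes a multiple of $c_P\aut(P)\in I$, by Observation~\ref{obs:inj}.
\item A query $P\in W\setminus\{Q\}$ contributes $0$, by Corollary~\ref{cor:test}(b) and the choice of $Q$.
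\item The query $Q$ contributes $\pm q^tc_Q\aut(Q)$.
\end{itemize}
As $\Lambda(f)\in I$, we obtain $q^tc_Q\aut(Q)\in I$, and hence $c_Q\aut(Q)\in I$. This contradicts $Q\in W$.
\end{proof}

\section{Main Result and Consequences}\label{sec:main}

We now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be the content of~\eqref{eq:knormal}. By Theorem~\ref{thm:upper}, $g$ divides $d_k(f)$. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:lower}, $d_k(f)$ divides both $2^tg$ and $3^{t'}g$ for some $t$ and $t'$. Hence $d_k(f)=g$.

If $f$ modulo $m$ is preserved by $\cong_k$, then $m$ divides $g$. The second sum in~\eqref{eq:knormal} then vanishes modulo $m$ by Observation~\ref{obs:inj}, so $f$ is congruent to the first sum. Conversely, a combination of functions $\ans_Q$ with $\ew(Q)\leq k$ is preserved by $\cong_k$, by Lemmas~\ref{lem:width} and~\ref{lem:interpolate}.
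\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
We may assume that $Q$ is minimal. If $k\geq\ew(Q)$, then $\ans_Q$ is its own $k$-normal form, so $d_k(\ans_Q)=0$. If $k<\ew(Q)$, then Observation~\ref{obs:normal} gives a $k$-normal form with $c_Q=1$, so $d_k(\ans_Q)$ is a positive divisor of $\aut(Q)$.
\end{proof}

For a prime modulus $p$ the dimension can be found without a normal form, by a reduction in the spirit of Faben and Jerrum~\cite{FJ}. Suppose that $Q$ is minimal and that $\sigma\in\Aut(Q)$ has order $p$. Let $\rho$ be the partition of $X$ into cycles of $\sigma$. Counting the answers fixed by $\sigma$ gives $\ans_Q\equiv\ans_{\core(Q/\rho)}\pmod p$. Repeat this step. We reach either the zero function, or a minimal query $Q^*$ with $p\nmid\aut(Q^*)$. In the latter case, Corollary~\ref{cor:single} shows that $\ans_Q$ modulo $p$ has WL-dimension $\ew(Q^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
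If all $Q_i$ are narrow, then $f$ is invariant by Lemma~\ref{lem:interpolate}. Otherwise Observation~\ref{obs:normal} gives a normal form with non-zero content, and $d_\calF(f)\neq0$ by Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Pairs of Counts on Equivalent Structures}

For part (b) of Theorem~\ref{thm:pairs} we use Kamke's solution of Waring's problem for polynomials~\cite{Kamke}. Let $p$ be a non-constant polynomial with integer coefficients that is non-negative on $[0,\infty)$. Then there is an $s$ such that every non-negative integer is a sum of at most $s$ values of $p$ at non-negative integers and at most $s$ ones. (For linear $p$ this is division with remainder.)

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Write $\calP=\calP_k(Q)$. The relation $\cong_k$ is compatible with disjoint unions and direct products. The function $\ans_Q$ is multiplicative under products. It is additive under unions, since $Q$ is connected and $X\neq\emptyset$. So $\calP$ is symmetric and closed under coordinatewise sums and products. In particular, the differences $b-a$ with $(a,b)\in\calP$ form the group $d\Z$, and $d\geq1$ by Corollary~\ref{cor:single}.

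The values of $\ans_Q$ are closed under addition, so they include all multiples of $e$ from some $N_0$ on. For a multiple $D\geq0$ of $d$, let $\mu(D)$ be the least $a$ with $(a,a+D)\in\calP$. Adding a diagonal pair shows that
\begin{equation}\label{eq:pad}
(a,a+D)\in\calP\quad\text{for every multiple $a$ of $e$ with }a\geq\mu(D)+N_0 .
\end{equation}
Fix $(\alpha,\beta)\in\calP$ with $\alpha\geq1$ and $\beta=\alpha+d$.

\smallskip\noindent\textbf{Part (a).}
The congruence is necessary by the definition of $d$. For sufficiency, put $\Delta_j=\beta^j-\alpha^j$. Then $\Delta_1=d$ divides every $\Delta_j$, and $\beta^{j-1}\leq\Delta_j<\Delta_{j+1}\leq(\alpha+\beta)\Delta_j$. Let $D$ be a positive multiple of $d$, and let $J$ be maximal with $\Delta_J\leq D$. Then $J\leq1+\log_\beta D$. Greedy division gives $D=\sum_{j=1}^Jt_j\Delta_j$ with integers $0\leq t_j<\alpha+\beta$. Summing $t_j$ copies of each pair $(\alpha^j,\beta^j)\in\calP$, we find
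\[ \mu(D)\leq(\alpha+\beta)J\alpha^J=O(D^\theta) \]
for any fixed $\theta$ with $\log_\beta\alpha<\theta<1$. Choose $\varepsilon>0$ with $\theta(1+\varepsilon)<1$. If $a$ is large and $D\leq a^{1+\varepsilon}$, then $a\geq\mu(D)+N_0$, and~\eqref{eq:pad} applies.

\smallskip\noindent\textbf{Part (b).}
By~\eqref{eq:pad}, it suffices to show that $\mu$ is bounded. Let $x$ be primitive with $\sew(H,\{x\})>k$, and let $(K,\{x\})$ be the core of $(H,\{x\})$. Then $K$ is connected, $\tw(K)>k$, and there are homomorphisms $r\colon H\to K$ and $i\colon K\to H$ that fix $x$. By Lemmas~\ref{lem:closed} and~\ref{lem:cfi}(b), the structures $\chi^0=\chi_2^0(K)$ and $\chi^1=\chi_2^1(K)$ are $\TW_k$-balanced.

We claim that no answer to $Q$ in $\chi^1$ uses an element of colour $x$. Suppose that $h\colon H\to\chi^1$ maps $x'\in X$ to such an element. Then $i\circ\pi\circ h$ is an endomorphism of $H$ that sends $x'$ to $x$. As $x$ is primitive, some endomorphism $g$ sends $x$ to $x'$. Now $\sigma=\pi\circ h\circ g\circ i$ is an endomorphism of $K$ that fixes $x$, so it is an automorphism. Then $h\circ g\circ i\circ\sigma^{-1}$ is a section of $\chi^1$, contrary to Lemma~\ref{lem:cfi}(c).

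Take $n$ clones of each element of colour $x$ in both structures. By~\eqref{eq:clone}, the number of answers in the clone of $\chi^1$ is a constant $a_0$. In the clone of $\chi^0$ it is a polynomial $p(n)$ with non-negative integer coefficients. This polynomial is not constant, because $r$ followed by a section of $\chi^0$ gives an answer that uses colour $x$. By Observation~\ref{obs:balanced}, $(a_0,p(n))\in\calP$ for all $n\geq1$.

Choose $n_0\geq1$ with $p(n_0)\geq a_0$, and apply Kamke's theorem to $p(n+n_0)-a_0$. Every multiple $D\geq0$ of $d$ is a sum of at most $s$ numbers $p(n)-a_0$ with $n\geq n_0$, and of a remainder $R$ with $0\leq R\leq s$. The numbers $p(n)-a_0$ are multiples of $d$, so $R$ is one too. Summing the corresponding pairs $(a_0,p(n))$ and $R/d$ copies of $(\alpha,\beta)$ gives $\mu(D)\leq s(a_0+\alpha)$.

\smallskip\noindent\textbf{Part (c).}
Let $u$ be the sum of the functions $\ans_{(H,\{x\})}$ over all primitive $x$. It is preserved by $\cong_k$, by Corollary~\ref{cor:single}, and $u\leq|X|\cdot\ans_Q$. The primitive variables are the minimal elements of the preorder on $X$ in which $x'$ is below $x$ if an endomorphism sends $x'$ to $x$. So every free variable is the image of a primitive one under an endomorphism. Hence every element used by an answer to $Q$ is an answer to $(H,\{x\})$ for some primitive $x$, and $\ans_Q\leq u^{|X|}$. For $G\cong_kG'$ we conclude that
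\[ \ans_Q(G')\leq u(G')^{|X|}=u(G)^{|X|}\leq(|X|\cdot\ans_Q(G))^{|X|}.\qedhere \]
\end{proof}

\subsection{Quantifier Rank and Quantum Isomorphism}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Two structures are equivalent in counting logic with $k$ variables and quantifier rank $r$ if and only if they have the same homomorphism counts from $\calT_r^k$~\cite{DJR}; see also~\cite{AFSS}. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:classes}, we must show that the stated cover exists if and only if all $F_\ell(Q)$ lie in $\calT_r^k$.

Given such a cover of $H$, keep its part on $X$ and make $\ell$ copies of the rest, with the same pebbles. This is a cover of $F_\ell(Q)$ of the same depth. Conversely, take a cover of $F_\ell(Q)$ with $\ell>r|X|$. The elements of $X$ have at most $r|X|$ ancestors in total, so for some $j$ no element $(y,j)$ is among them. Restrict the ancestor order and the pebbles to $\iota_j(V(H))$. This is the required cover of $H$.

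(b) Two graphs are quantum isomorphic if and only if they have the same homomorphism counts from planar graphs~\cite{MR}. For a connected non-planar graph $K$, the graphs $\chi_2^0(K)$ and $\chi_2^1(K)$ are quantum isomorphic~\cite[Lemma~8.1]{Roberson}. So the class of planar graphs is $2$-closed, and it remains to decide when all $F_\ell(Q)$ are planar.

If some $|N(C)|\geq3$, then contracting the three copies of $C$ gives a $K_{3,3}$-minor of $F_3(Q)$. Suppose that $|N(C)|\leq2$ for all $C$. Then $\Gamma(Q)$ is a minor of $F_2(Q)$, since the second copies provide the additional edges. On the other hand, $F_\ell(Q)$ is a subgraph of the graph obtained from $\Gamma(Q)$ by gluing on copies of the graphs $\Gamma(Q)[C\cup N(C)]$ along the cliques $N(C)$. Gluing along cliques of size at most two preserves planarity.
\end{proof}

\subsection{Relational Colour Refinement}

The first lemma is a variant of the balanced separator argument by which Adler, Gottlob and Grohe~\cite{AGG} obtain bounds of the form $3k+1$ between hypergraph width measures.

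\begin{lemma}\label{lem:three}
Let $K$ be connected and $k\geq1$. If $K$ has no haven on its $k$-guarded sets, then $\ghw(K)\leq3k-1$. If moreover $k=1$, then $\ghw(K)=1$.
\end{lemma}
\begin{proof}
Let $k'=3k-1$ if $k\geq2$, and $k'=1$ if $k=1$. Let $C$ be a non-empty connected set in the Gaifman graph whose set $N(C)$ of outside neighbours is $(2k-1)$-guarded. We show by induction on $|C|$ that the graph induced on $C\cup N(C)$ has a tree decomposition whose bags are $k'$-guarded in $K$, with one bag containing $N(C)$. The lemma is the case $C=V(K)$.

Write $N(C)=W_1\cup\dots\cup W_{2k-1}$, where each $W_i$ is a possibly empty subset of a guard. Call a component of $K-B$ \emph{heavy} if it meets $W_i$ for at least $k$ indices $i$. Each $W_i$ is a clique, so at most one component is heavy.

We claim that there is a $k$-guarded set $B$ that meets $C$ and leaves no heavy component. Otherwise, let $\eta(B)$ be the heavy component if $B$ meets $C$, and the component containing $C$ if not. Let $B\subseteq B'$. If both sets meet $C$, or neither does, then $\eta(B')\subseteq\eta(B)$ is immediate. If only $B'$ meets $C$, then $\eta(B')$ contains an element of $N(C)$. This element lies in $\eta(B)$, so again $\eta(B')\subseteq\eta(B)$. Thus $\eta$ is a haven, a contradiction.

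Take such a $B$ and let $B^*=N(C)\cup(B\cap C)$. This set is $(3k-1)$-guarded. If $k=1$, then $N(C)=W_1\subseteq B$, so it is $1$-guarded. Let $C'$ be a component of the graph induced on $C\setminus B$, and let $D$ be the component of $K-B$ that contains it. Then $|C'|<|C|$ and $N(C')\subseteq B^*$. Moreover $N(C')\subseteq B\cup(N(C)\cap D)$, which is $(2k-1)$-guarded because $D$ is not heavy. Attach the decompositions given by induction to the bag $B^*$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $Q=(H,X)$ with $H$ acyclic, and let $s\geq1$. If $N(C)$ is $s$-guarded for every quantified component $C$, then $\ehw(Q)\leq s$.
\end{lemma}
\begin{proof}
We start with a claim. Let $(T,B)$ be a tree decomposition of a graph, and let $R$ be a non-empty set of at most $s$ nodes. Then the graph has a decomposition in which each bag is a union of at most $s$ old bags, each old bag lies in a new one, and $B_R=\bigcup_{t\in R}B_t$ is a bag.

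This is trivial if $T$ has one node. Otherwise let $t$ be a leaf with neighbour $t'$. If $t\notin R$, apply induction to $T-t$ and $R$, and attach $B_t$ to a bag containing $B_{t'}$. If $t\in R$, apply induction to $T-t$ and $R'=(R\setminus\{t\})\cup\{t'\}$, and attach $B_R$ to $B_{R'}$. Both steps are valid because every element of $B_t$ that occurs in $T-t$ lies in $B_{t'}$.

Now let $(T,B)$ be a decomposition of $H$ with $1$-guarded bags. For a quantified component $C$, let $T_C$ be the subtree of nodes whose bags meet $C$. Bags are cliques, so these subtrees are disjoint, and the bags of $T_C$ have union $C\cup N(C)$. By the Helly property of subtrees, every clique inside $N(C)$ lies in a bag of $T_C$. Hence $T_C$ is a decomposition of the graph induced on $C\cup N(C)$, and at most $s$ of its bags cover $N(C)$.

For each $C$, replace $T_C$ by the decomposition given by the claim. Move the ends of all edges leaving $T_C$ to a node whose bag contains $N(C)$. The two bags at such an edge shared only elements of $N(C)$. We therefore obtain a decomposition of $\Gamma(Q)$ with $s$-guarded bags.
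\end{proof}

A query $(H,X)$ is \emph{free-connex acyclic}~\cite{BDG} if $H$ has a tree decomposition with $1$-guarded bags in which the bags of some subtree have union $X$. Its \emph{quantified star size}~\cite{DM} is the largest size of an independent set of $H$ that is contained in some $N(C)$, and is $0$ if there are no quantified variables.

\begin{proof}[Proof of Theorem~\ref{thm:rcr}]
By the main theorem of~\cite{ACGLRS}, and by~\cite{SS} for $k=1$, $k$-RCR distinguishes two structures if and only if their homomorphism counts differ for some connected structure of generalised hypertree width at most $k$ in which every element occurs in a tuple. So $\equiv_{\GHW_k}$ is indistinguishability by $k$-RCR together with equal size. Adding elements that occur in no tuple affects neither $k$-RCR nor $\ans_Q$. Hence $\rdim(Q)$ is the least $k\geq1$ for which $\ans_Q$ is $\GHW_k$-invariant.

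Lemmas~\ref{lem:width} and~\ref{lem:interpolate} give $\rdim(Q)\leq\ehw(Q)$. Put $k=\rdim(Q)$. Homomorphisms map $k$-guarded sets to $k$-guarded sets, so Lemma~\ref{lem:haven} and Corollary~\ref{cor:test} show that
\begin{equation}\label{eq:nohaven}
\text{no component of any $F_\ell(Q)$ has a haven on its $k$-guarded sets.}
\end{equation}
By Lemmas~\ref{lem:three} and~\ref{lem:width}, $\ehw(Q)\leq3k-1$, and $\ehw(Q)=1$ if $k=1$. This proves (a).

For (b), it remains to check that $\ehw(Q)=1$ if and only if $Q$ is free-connex acyclic. If $\ehw(Q)=1$, then the first construction in the proof of Lemma~\ref{lem:width}, with $\ell=1$, gives the required decomposition. Conversely, let $T_0$ be a subtree whose bags have union $X$. The nodes whose bags meet a quantified component $C$ form a subtree disjoint from $T_0$. Each element of $N(C)$ occurs in both subtrees, and so in every bag on the path between them. Thus the decomposition is also one of $\Gamma(Q)$.

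For (c), the Gaifman graph of $H$ is chordal and all its cliques are $1$-guarded. Chordal graphs are perfect, so each $N(C)$ is covered by at most $s$ cliques. Lemma~\ref{lem:acyclic} gives $\ehw(Q)\leq\max\{1,s\}$. Suppose that $k<s$. Then some $N(C)$ is not $k$-guarded in $H$, and by applying $\gamma$ we see that it is not $k$-guarded in any $F_\ell(Q)$. Let $\ell$ exceed $k$ times the largest arity, and let $K$ be the component of $F_\ell(Q)$ that contains $N(C)$. A $k$-guarded set $B$ misses an element of $N(C)$ and a whole copy of $C$. So $N(C)\setminus B$ is non-empty and lies in one component $\eta(B)$ of $K-B$. This defines a haven, contrary to~\eqref{eq:nohaven}. Hence $k\geq\max\{1,s\}$.
\end{proof}

\subsection{A Class for Which the Criterion Fails}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $U$, $E$ and $W$ be binary relation symbols, and let $Q=(H,\{x\})$ be the query
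\[ \exists y\,\exists z\colon\ U(x,y)\wedge E(y,z)\wedge W(x,z). \]
It is connected and minimal, and $F_1(Q)\cong H$. Let $A_n$ consist of an element $x$ and $n$ disjoint \emph{branches}. Each branch has elements $y$, $z^*$, $z_i$ and $y_{ij}$ for $i,j\in[n]$, and tuples
\[ E(y,z^*),\quad W(x,z^*),\quad E(y,z_i),\quad E(y_{ij},z_i),\quad U(x,y_{ij}). \]
Let $\calF$ consist of the disjoint unions of substructures, not necessarily induced, of the $A_n$.

\smallskip\noindent\textbf{The function $\ans_Q$ is $\calF$-invariant.}
In any structure, treat the relations as $0/1$-valued functions and put
\[ u(x,z)=\sum_{y'}U(x,y')E(y',z),\qquad w(x,y)=\sum_{z^*}E(y,z^*)W(x,z^*). \]
An element $x$ is an answer if and only if there is a $y$ such that $w(x,y)>0$ and $u(x,z)>0$ for every $z$ with $E(y,z)$. Indeed, the element $y$ of a witness for $Q$ has this property. Conversely, given such a $y$, choose $z$ with $E(y,z)$ and $W(x,z)$. Then $u(x,z)>0$ provides a witness $(y',z)$.

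Let $G$ and $G'$ have at most $m$ elements. Choose a polynomial $p$ with $p(0)=1$ and $p(1)=\dots=p(m^2)=0$. On both structures,
\[ \ans_Q=\sum_x\Bigl(1-p\Bigl(\sum_yw(x,y)\cdot p\Bigl(\sum_zE(y,z)\cdot p(u(x,z))\Bigr)\Bigr)\Bigr). \]
Expand the three occurrences of $p$. Powers in the outer one create branches, powers in the middle one create elements $z_i$, and powers in the inner one create elements $y_{ij}$. So $\ans_Q$ agrees on $G$ and $G'$ with one fixed linear combination of homomorphism counts from members of $\calF$.

\smallskip\noindent\textbf{The function $\hom(H,\cdot)$ is not $\calF$-invariant.}
Take an element $o$, and elements $a_i^1$, $a_i^2$ and $b_i$ for $i\in\Z_5$. Let $E$ consist of all pairs $(a_i^j,b_i)$ and $(a_i^j,b_{i+1})$, and let
\[ U=\{(o,a_0^1),\,(o,a_0^2),\,(o,a_2^1),\,(o,a_3^1)\}. \]
Then $u(o,b_i)$ equals $2,2,1,2,1$ for $i=0,\dots,4$. Let $W=\{(o,b_2)\}$ in $G$ and $W=\{(o,b_3)\}$ in $G'$. Then $\hom(H,G)=1$ and $\hom(H,G')=2$.

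It remains to show that $\hom(F,G)=\hom(F,G')$ for every substructure $F$ of $A_n$. Since $G$ and $G'$ have the same size, we may assume that $F$ contains all elements of $A_n$. If $F$ has no $W$-tuple, the claim is clear. Otherwise $x$ must be mapped to $o$, and the count is a product over the branches.

A branch that lacks $W(x,z^*)$ or $E(y,z^*)$ contributes the same factor for $G$ and $G'$. In a branch with both tuples, $z^*$ has one possible image and $y$ has four. The latter are the elements $a_1^j,a_2^j$ in $G$, and the elements $a_2^j,a_3^j$ in $G'$. Each of them has two $E$-successors $b$, one with $u(o,b)=1$ and one with $u(o,b)=2$, and every $b_i$ has four $E$-predecessors. As $y$ occurs in no $U$-tuple, the number of ways to map the elements $z_i$ and $y_{ij}$ is the same for all these images of $y$. So this branch also contributes equal factors, and $G\equiv_\calF G'$.
\end{proof}

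\begin{thebibliography}{99}
\small

\bibitem{AFSS} I.~Adler, E.~Fluck, T.~Seppelt, and G.~L. Spitzer. Going deep and going wide: Counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth. \emph{Log. Methods Comput. Sci.}, 22(2), 2026. arXiv:2505.01193.

\bibitem{AGG} I.~Adler, G.~Gottlob, and M.~Grohe. Hypertree width and related hypergraph invariants. \emph{Eur. J. Comb.}, 28(8):2167--2181, 2007.

\bibitem{ACGLRS} P.~Aivasiliotis, H.~Chen, A.~G\"obel, M.~Lanzinger, M.~Roth, and M.~Schneider. Homomorphism indistinguishability beyond graphs: Relational Weisfeiler--Leman and hypertree width. arXiv:2607.07934, 2026.

\bibitem{ABD} A.~Atserias, A.~Bulatov, and V.~Dalmau. On the power of $k$-consistency. In \emph{ICALP}, 2007.

\bibitem{BDG} G.~Bagan, A.~Durand, and E.~Grandjean. On acyclic conjunctive queries and constant delay enumeration. In \emph{CSL}, 2007.

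\bibitem{BD} S.~Butti and V.~Dalmau. Fractional homomorphism, Weisfeiler-Leman invariance, and the Sherali-Adams hierarchy for the constraint satisfaction problem. In \emph{MFCS}, 2021.

\bibitem{CFI} J.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{CM} H.~Chen and S.~Mengel. Counting answers to existential positive queries: A complexity classification. In \emph{PODS}, 2016.

\bibitem{DJR} A.~Dawar, T.~Jakl, and L.~Reggio. Lov\'asz-type theorems and game comonads. In \emph{LICS}, 2021.

\bibitem{DR} A.~Dawar and D.~Richerby. The power of counting logics on restricted classes of finite structures. In \emph{CSL}, 2007.

\bibitem{DGR} H.~Dell, M.~Grohe, and G.~Rattan. Lov\'asz meets Weisfeiler and Leman. In \emph{ICALP}, 2018.

\bibitem{DRW} H.~Dell, M.~Roth, and P.~Wellnitz. Counting answers to existential questions. In \emph{ICALP}, 2019. arXiv:1902.04960.

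\bibitem{DM} A.~Durand and S.~Mengel. Structural tractability of counting of solutions to conjunctive queries. \emph{Theory Comput. Syst.}, 57(4):1202--1249, 2015.

\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory}, 64(4):330--342, 2010.

\bibitem{FJ} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: An initial investigation. \emph{Theory Comput.}, 11:35--57, 2015.

\bibitem{Furer} M.~F\"urer. Weisfeiler-Lehman refinement requires at least a linear number of iterations. In \emph{ICALP}, 2001.

\bibitem{GGR} A.~G\"obel, L.~A. Goldberg, and M.~Roth. The Weisfeiler-Leman dimension of conjunctive queries. \emph{Proc. ACM Manag. Data}, 2(2) (PODS), 2024. arXiv:2310.19006.

\bibitem{GS} G.~Greco and F.~Scarcello. Counting solutions to conjunctive queries: Structural and hybrid tractability. In \emph{PODS}, 2014.

\bibitem{Kamke} E.~Kamke. Verallgemeinerungen des Waring-Hilbertschen Satzes. \emph{Math. Ann.}, 83:85--112, 1921.

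\bibitem{LB} M.~Lanzinger and P.~Barcel\'o. On the power of the Weisfeiler-Leman test for graph motif parameters. arXiv:2309.17053, 2023.

\bibitem{LPS} M.~Lichter, B.~Pago, and T.~Seppelt. Limitations of game comonads via homomorphism indistinguishability. arXiv:2308.05693, 2023.

\bibitem{MR} L.~Man\v{c}inska and D.~E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. In \emph{FOCS}, 2020.

\bibitem{Neuen} D.~Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. arXiv:2304.07011, 2023.

\bibitem{NS} D.~Neuen and T.~Seppelt. Distinguishing graphs by counting homomorphisms from sparse graphs. In \emph{LICS}, 2026. arXiv:2601.18602.

\bibitem{RSS} C.~Riveros, B.~Scheidt, and N.~Schweikardt. Structural indexing of relational databases for the evaluation of free-connex acyclic conjunctive queries. arXiv:2601.04757, 2026.

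\bibitem{Roberson} D.~E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{SS} B.~Scheidt and N.~Schweikardt. Color refinement for relational structures. In \emph{MFCS}, 2025.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Comb. Theory, Ser. B}, 58(1):22--33, 1993.

\end{thebibliography}

\end{document}
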